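# Stability of an N-electron Coulomb droplet in a periodically driven quantum dot

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $N$ electrons with Coulomb repulsion of any strength, in a periodically modulated parabolic dot, keep a bounded size and energy for all time at almost every driving frequency for which a single electron is stable. The exceptional frequencies form a set of Hausdorff dimension zero. The modulation need not be weak, a perpendicular magnetic field is allowed, and the mean confinement may vanish. The free-standing droplet previously found for an inverse-square interaction therefore exists for the physical interaction.

&nbsp;

Electrons in an oscillating parabolic potential are a basic example of a driven interacting system. Benjamin and Johnson [1] solved this problem for an inverse-square interaction. They showed that the droplet stays bounded in the stability zones of the classical one-particle motion, even when the mean confinement is zero, and they expected other interactions to behave similarly. Later exact $N$-body solutions use the same scaling symmetry [2], or modulate the interaction in step with the trap [3]. The Coulomb interaction breaks this symmetry, so collisions can draw energy from the drive.

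The rigorous theory of driven oscillators does not decide whether the droplet then evaporates. Pure point Floquet spectrum is known for localized perturbations at commensurate frequencies [4], and for small perturbations at most frequencies [5]. Without smallness, $t^\epsilon$ growth bounds are known for smooth perturbations whose derivatives gain decay in every phase-space direction [6]. A sum of Coulomb potentials is singular, and for $N\ge3$ it does not decay in the relative configuration space. For untrapped $N$-body systems with time-dependent interactions, bounded energy has been proved for small potentials [7].

Here we prove stability for every $N$, with no smallness assumption on the interaction or the drive. We show that the driven droplet has frequent nonresonant barriers in energy, even though some of its electrons may interact strongly however large the total energy is. The argument adapts four known ideas: cluster partitions [8], separation of resonances as a source of logarithmic bounds [9], induction on particle number in localization theory [10], and removal of double resonances [11], which Wang [5] applied to a weakly perturbed oscillator.

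With $\hbar=m^*=1$, the Hamiltonian in dimension $d=2$ or $3$ is
$$
H(t)=\sum_i\Big(\frac{\mathbf p_i^2}{2}+\frac12 f(t)\,\mathbf r_i^2+\frac{\omega_c}{2}l_i\Big)+\sum_{i<j}v(|\mathbf r_i-\mathbf r_j|),\tag{1}
$$
where $\omega_c=0$ if $d=3$. The function $f$ includes the diamagnetic term $\omega_c^2/4$. It is real analytic with period $T$ and may change sign. We assume that the real function $v$ extends analytically to a sector around the positive axis, where
$$
|v(r)|\le C|r|^{-\nu}\qquad\text{for some }0<\nu<2 .\tag{2}
$$
This covers the Coulomb interaction, with or without image charges in a parallel gate, and all powers $r^{-\nu}$ in this range.

Let $\Delta$ be the trace of the one-period map of $\ddot\eta+f\eta=0$. We call $f$ *stable* if $|\Delta|<2$, and then write $\Delta=2\cos\pi\beta$. We measure the droplet by
$$
\mathcal E(t)=\Big\langle\Psi(t),\sum_i(\mathbf p_i^2+\mathbf r_i^2)\,\Psi(t)\Big\rangle ,
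$$
which controls its energy and the r.m.s. electron separation. The following results hold for every $N$, every $v$ satisfying Eq. (2), and every normalized initial state with $\mathcal E(0)<\infty$. In particular they hold in each spin and permutation sector.

*(i) If $f$ is stable and $\beta$ is rational, the Floquet operator has pure point spectrum.*

*(ii) If $f$ is stable and $\beta$ is Diophantine, meaning that $|\sin(\pi k\beta/2)|\ge\gamma k^{-\kappa}$ for some $\gamma,\kappa>0$ and all integers $k\geq1$, then*
$$
\mathcal E(t)\le C\,\mathcal E(0)+C\log^C(2+|t|).\tag{3}
$$

*(iii) Let $f_s$ be a stable family, with $s$ in an interval. Suppose that $f_s(t)$ and its period are real analytic in all variables and that $\beta$ is not constant. Then for all $s$ outside a set of Hausdorff dimension zero,*
$$
\sup_t\mathcal E(t)\le C\,\mathcal E(0),\tag{4}
$$
*and there is an orthonormal basis of Floquet states of finite energy.*

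Throughout, $C$ may depend on $N$, $v$ and $f$. It never depends on the state, the time, or the scales $K,R,L$ introduced below.

We begin with the scaling transformation used in Refs. [1–3]. For stable $f$, choose a Floquet solution $\eta=b\,e^{i\tau}$ with $b>0$ periodic, $\dot\tau=b^{-2}$ and $\tau(0)=0$. Then $\ddot b+fb=b^{-3}$, and we may take $\pi\beta=\lambda\equiv\tau(T)$. The term in $\omega_c$ commutes with the rest of $H$ and is removed by a rotation. Up to a phase, the substitution
$$
\Psi=b^{-Nd/2}\exp\Big(\frac{i\dot b}{2b}\sum_i\mathbf r_i^2\Big)\,\psi(\mathbf r/b,\tau)
$$
gives
$$
i\partial_\tau\psi=\Big(\mathcal N+\sum_\alpha A_\alpha\, g_\alpha(\tau)\,A_\alpha\Big)\psi .\tag{5}
$$
Here $\mathcal N=\sum_i\mathbf a_i^*\cdot\mathbf a_i$ is the oscillator number operator in the variables $\mathbf y_i=\mathbf r_i/b$. For a pair $\alpha=(i,j)$ at separation $y=|\mathbf y_i-\mathbf y_j|$,
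$$
A_\alpha=y^{-\nu/2},\qquad g_\alpha=b^2y^\nu v(by).
$$
By Eq. (2), $g_\alpha$ is bounded. It is $\lambda$-periodic in $\tau$, and analytic in $\tau$ and $s$ in the supremum norm. We write $1(\cdot)$ for spectral projections, $P_n=1(\mathcal N=n)$, and $\mathcal N_\alpha$ for the number operator of the mode $(\mathbf a_i-\mathbf a_j)/\sqrt2$.

Since $\nu<2$, $A_\alpha^2$ is infinitesimally form bounded relative to $\mathcal N_\alpha$. Equation (5), with $g$ or any other bounded real couplings smooth in $\tau$, therefore has a unitary propagator that is bounded on the form domain of $\mathcal N$ over bounded times [12]. Because $b$ is periodic, $\mathcal E$ is comparable to $\langle1+\mathcal N\rangle$ uniformly in time. It suffices to bound the latter.

The basic estimate says that a pair with high relative energy interacts weakly on time average. There are $p>2$ and $\delta>0$ such that, on any bounded time interval and for all $K\ge1$,
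$$
\|A_\alpha e^{-i\tau\mathcal N}\psi\|_{L^p}\le C\|\psi\|,\qquad
\|A_\alpha e^{-i\tau\mathcal N}1(\mathcal N_\alpha\ge K)\psi\|_{L^p}\le CK^{-\delta}\|\psi\| .\tag{6}
$$
The norm is $L^p$ in time with values in the Hilbert space. By Minkowski's inequality we need only treat the relative coordinate $\mathbf y\in\mathbb R^d$. Fix $\nu/2<\mu<1$, set $p=2/\mu$, and split space at the radii $\rho\le1$ and $1/\rho$.

For $y<\rho$ we use the oscillator Strichartz estimate, which bounds the evolution from $L^2$ to $L^p_\tau L^{\tilde p}_{\mathbf y}$ when $p>2$ and $2/p+d/\tilde p=d/2$ [13]. Hölder's inequality then gives a contribution $C\rho^{\mu-\nu/2}$. The region $y>1/\rho$ contributes $C\rho^{\nu/2}$. Taking $\rho=1$ proves the first bound.

For the middle region, split a state of level $n$ into $d$ pieces according to which Cartesian quantum number is largest. Within one level, the indicator of the corresponding slab $|y_k|<1/\rho$ is diagonal in the Hermite basis. The normalized Hermite functions obey $\|h_n\|_\infty\le C(1+n)^{-1/12}$ [13]. Hence, for $\psi$ supported on levels $n\ge K$,
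$$
\int_0^{2\pi}\|1(y<1/\rho)e^{-i\tau\mathcal N}\psi\|^2d\tau=2\pi\sum_n\|1(y<1/\rho)P_n\psi\|^2\le C\rho^{-1}K^{-1/6}\|\psi\|^2 .
$$
The middle region thus contributes $C\rho^{-\nu/2}(\rho^{-1}K^{-1/6})^{1/p}$. Choosing $\rho$ to be a small negative power of $K$ proves Eq. (6). We decrease $\delta$ so that $1/\delta$ is an integer.

Now replace $g$ by couplings $G=(G_\alpha)$ supported in a fixed bounded time interval, and let $\mathcal S[G]$ be the interaction-picture propagator across that interval. (See Ref. [14] for the use of Strichartz estimates in constructing $N$-body propagators.) Write $\mathsf A\psi=(A_\alpha e^{-i\tau\mathcal N}\psi)_\alpha$. By Eq. (6), $\mathsf A\mathsf A^*$ is bounded from $L^{p'}$ to $L^p$, where $1/p+1/p'=1$.

The Christ–Kiselev lemma [15] states that, since $p'<p$, the retarded part $\mathsf K$ of such an integral operator is bounded with comparable norm. We apply it with $A_\alpha$ cut off near $y=0$, and remove the cutoff using the bound for $y<\rho$. On a short interval, multiplication by $G$ has small norm from $L^p$ to $L^{p'}$. Duhamel's equation then gives
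$$
(A_\alpha\psi(\tau))_\alpha=(1+i\mathsf KG)^{-1}\mathsf A\psi,\qquad
\mathcal S[G]=1-i\mathsf A^*G(1+i\mathsf KG)^{-1}\mathsf A .
$$
Composing short intervals shows that $\mathcal S[G]$ extends to an entire function of $G$ in the supremum norm, bounded on bounded sets. Every solution also satisfies
$$
\|A_\alpha\psi(\tau)\|_{L^p}\le C\|\psi\|,\qquad
\|A_\alpha1(\mathcal N_\alpha\ge K)\psi(\tau)\|_{L^p}\le CK^{-\delta}\|\psi\| .\tag{7}
$$
For the second bound, insert the projection, which commutes with $\mathcal N$, into Duhamel's equation and use Eq. (6) and the same lemma.

We next construct an equivalent Floquet operator with rapidly decaying matrix elements between distant levels, despite the Coulomb singularity. We switch the interaction on and off smoothly, as in Bogoliubov's relative $S$-matrix [16]. Choose $\chi$ with $\chi=0$ for $\tau\le-1$, $\chi=1$ for $\tau\ge0$, and $|\chi^{(m)}|\le C^{m+1}m!^2$. Set
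$$
G_1=\chi(\tau)\chi(-\tau)g,\qquad G_2=\chi(\tau)\chi(\lambda-\tau)g .
$$
Let $U$ be the propagator of Eq. (5) from $0$ to $\lambda$. Let $W$ and $W'$ be the interaction-picture propagators for $G_1$ across $[-1,0]$ and $[0,1]$. Then $\mathcal S[G_1]=W'W$, and periodicity gives $\mathcal S[G_2]=e^{i\lambda\mathcal N}W'UW$. Time translation gives
$$
e^{i\theta\mathcal N}\mathcal S[G]e^{-i\theta\mathcal N}=\mathcal S[G(\cdot-\theta)].\tag{8}
$$
Therefore
$$
S\equiv W^*UW=e^{-i\lambda\mathcal N}M(1),\qquad M(u)=\mathcal S[uG_1(\cdot-\lambda)]^*\,\mathcal S[uG_2].\tag{9}
$$
Both $W$ and $W^*$ are bounded on the form domain, so it is enough to study the powers $S^m$.

For a bounded operator $X$ and $0<\sigma\le1/3$, define
$$
X_k=\sum_nP_{n+k}XP_n,\qquad \|X\|_\sigma=\sum_ke^{|k|^\sigma}\|X_k\| .
$$
This norm is invariant under adjoints and submultiplicative under products and tensor products. The block of $X$ between two sets of levels a distance $h$ apart has norm at most $e^{-h^\sigma}\|X\|_\sigma$.

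The $X_k$ are the Fourier coefficients of $e^{i\theta\mathcal N}Xe^{-i\theta\mathcal N}$. For $G=uG_1$ or $uG_2$ with $|u|\le2$, the degree-$m$ Taylor polynomial of $\theta\mapsto G(\cdot-\theta)$ at any point is uniformly bounded on a complex disc of radius $c/m$. Substituting it into $\mathcal S$ and using Cauchy's estimate bounds the $m$th derivative of Eq. (8) by $C^{m+1}m^{2m}$. Optimizing over $m$ gives $\|\mathcal S[G]_k\|\le Ce^{-c|k|^{1/2}}$. Cauchy's estimate in $u$ gives the same bound for the $u$ derivative. With the self-adjoint generator $B(u)=i(\partial_uM)M^*$, we conclude that
$$
\|S\|_{1/3}+\|M(u)\|_{1/3}+\|B(u)\|_{1/3}\le C\qquad(0\le u\le1).\tag{10}
$$
Moreover, $B(u)$ is smooth in $(u,s)$ in operator norm.

We now compare $S$ with the dynamics of separated clusters. For a partition $D$ of the electrons into clusters $\Gamma$, write $\mathcal N=\mathcal N^{\rm int}+\mathcal N^{\rm cm}$ for the internal modes and the cluster centers of mass. Let $S_D$ be defined by Eq. (9) with all interactions between different clusters deleted. Then
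$$
S_D=S_D^{\rm int}\otimes e^{-i\lambda\mathcal N^{\rm cm}},\tag{11}
$$
where $S_D^{\rm int}$ is the tensor product of the operators $S$ for the relative motion of the individual clusters.

Let $\mathbf a_\Gamma$ be the mean of the $\mathbf a_i$ in $\Gamma$. Let $\mathbf c$ be the normalized mode proportional to $\mathbf a_\Gamma-\mathbf a_{\Gamma'}$, and put $\mathcal N_{\Gamma\Gamma'}=\mathbf c^*\cdot\mathbf c$. Define
$$
Z_D=\sum_{\Gamma\ne\Gamma'}(1+\mathcal N_{\Gamma\Gamma'})^{-1},\qquad
|\psi|_D=\|(1+\mathcal N^{\rm int})^{1/2}Z_D^{1/2}\psi\| .
$$
The operator $Z_D$ commutes with $\mathcal N^{\rm int}$, with $\mathcal N$ and with the decoupled dynamics. That dynamics therefore changes $|\psi|_D$ by at most a constant factor over bounded times. We claim that
$$
\|(S-S_D)\psi\|\le CK^{-\delta}\|\psi\|+CK|\psi|_D\qquad(K\ge1).\tag{12}
$$

Suppose that the pair $\alpha=(i,j)$ joins $\Gamma$ to $\Gamma'$. Then $\mathbf c$ is a linear combination of $\mathbf a_i-\mathbf a_j$ and internal annihilation operators. Write $\phi=\phi_1+\mathbf c^*\cdot\mathbf c\,\phi_1$ with $\phi_1=(1+\mathcal N_{\Gamma\Gamma'})^{-1}\phi$, and expand $\mathbf c^*$ in this way. Each component of $1(\mathcal N_\alpha<K)(\mathbf a_i-\mathbf a_j)^*$ has norm at most $(2K)^{1/2}$. Internal creation operators are bounded relative to $(1+\mathcal N^{\rm int})^{1/2}$. Thus
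$$
\|1(\mathcal N_\alpha<K)\phi\|\le CK^{1/2}|\phi|_D ,
$$
and the form bound gives $\|A_\alpha1(\mathcal N_\alpha<K)\phi\|\le CK|\phi|_D$.

Together with Eq. (7), this bounds $\|A_\alpha\psi_D(\tau)\|_{L^p}$ by the right side of Eq. (12), where $\psi_D$ is the decoupled solution. By Duhamel's formula, the difference between the coupled and decoupled propagators has matrix elements bounded by
$$
C\sum_{\alpha\ \text{between clusters}}\int\|A_\alpha\phi(\tau)\|\,\|A_\alpha\psi_D(\tau)\|\,d\tau ,
$$
where $\phi(\tau)$ is a coupled solution and obeys Eq. (7). Applying this to the two factors of $M(1)$, one forward and one backward in time, proves Eq. (12).

To use this estimate on every state we need several scales. For a large integer $R$, set $R_0=R$ and, for $0\le j<N$,
$$
\ell_j=R_j^2,\qquad q_j=\ell_j^{Nd+2},\qquad \Lambda_j=q_j^{5+4/\delta},\qquad R_{j+1}=\Lambda_j^2 .
$$
All of these are fixed powers of $R$. The projections
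$$
F_{D,j}=1(\mathcal N^{\rm int}\le\ell_j)\,1(Z_D\le1/\Lambda_j)
$$
commute with $\mathcal N$, though not generally with one another. They describe small clusters that are far apart in phase space. We claim that, for large $R$,
$$
\|\psi\|\le2\sum_{D,j}\|F_{D,j}\psi\| .\tag{13}
$$

Given a phase-space point $\xi\in\mathbb C^{Nd}$, join electrons $i,k$ at scale $j$ when $|\xi_i-\xi_k|^2\le R_j$. The connected components coarsen as $j$ runs from $0$ to $N$, so the same partition $D$ occurs at two consecutive scales $j,j+1$. Assign $\xi$ to the first such $(D,j)$. Its internal coordinates then have squared length at most $N^3R_j$. Each normalized intercluster coordinate has squared length at least $R_{j+1}/8$.

Let $J_{D,j}$ be the integral of the coherent-state projections $|\xi\rangle\langle\xi|/\pi^{Nd}$ over the points assigned to $(D,j)$. These positive operators sum to the identity. For a single mode, the coherent-state integrals of $e^{-x|\xi|^2}$ and $|\xi|^2$ are $(1+x)^{-a^*a-1}$ and $a^*a+1$. Hence
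$$
J_{D,j}\le e\Big(1+\frac1{N^3R_j}\Big)^{-\mathcal N^{\rm int}},\qquad
J_{D,j}\le\frac{8(\mathcal N_{\Gamma\Gamma'}+d)}{R_{j+1}} .
$$
Since $1-F_{D,j}\le1(\mathcal N^{\rm int}>\ell_j)+\Lambda_jZ_D$, it follows that
$$
\|J_{D,j}(1-F_{D,j})\|^2\le\|J_{D,j}^{1/2}(1-F_{D,j})J_{D,j}^{1/2}\|\le Ce^{-cR_j}+C/\Lambda_j .
$$
The right side tends to zero as $R\to\infty$. Writing $\psi=\sum J_{D,j}\psi$ now gives Eq. (13).

The total center of mass is a free oscillator in Eq. (5), and the $F_{D,j}$ act trivially on it. We remove it from now on. The projections for the one-cluster partition are then $1(\mathcal N\le\ell_j)$, which have finite rank.

For any other partition, abbreviate $F=F_{D,j}$ and $q=q_j$. The commutator $[\mathcal N^{\rm int},S_D]=[\mathcal N,S_D]$ is bounded by Eqs. (10) and (11). Thus $|S_D^rF\psi|_D\le C(q/\Lambda_j)^{1/2}\|\psi\|$ for $0\le r\le q$. Equation (12) with $K=q^{2/\delta}$ gives
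$$
\|(S-S_D)S_D^rF\|\le Cq^{-2}.\tag{14}
$$
For $|\zeta|=1$, define
$$
\bar S=\frac1q\sum_{r=0}^{q-1}(S_D/\zeta)^r,\qquad
Y=\frac1q\sum_{m=0}^{q-1}\sum_{r=0}^{m-1}\zeta^rS_D^{-r-1}.
$$
Telescoping gives $1-\bar S^*=Y(S_D-\zeta)$. Therefore
$$
F=X+FY(S-\zeta),\qquad X=F\bar S^*+FY(S_D-S),\qquad \|X-F\bar S^*\|\le C/q .\tag{15}
$$
The last bound follows from Eq. (14), because the adjoint of $FS_D^{-r-1}(S_D-S)$ is $S^{-1}(S-S_D)S_D^rF$. Equations (13) and (15) are the basis for all three results.

First we treat rational $\beta$, and show by induction on $N$ that the spectrum of $S$ is countable. For $N=1$ there is no relative motion. By Eq. (11) and the induction hypothesis, the spectra of the $S_D$ with at least two clusters have a countable compact union.

For $\zeta$ outside this union, summing the geometric series gives $\|\bar S\|\le C_\zeta/q$. For large $R$, Eqs. (13) and (15) then yield
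$$
\|\psi\|\le C_{\zeta,R}\big(\|(S-\zeta)\psi\|+\|1(\mathcal N\le\ell_{N-1})\psi\|\big).
$$
The last projection has finite rank, so $\zeta$ is outside the essential spectrum by Weyl's criterion. The spectrum is therefore countable, and hence pure point. The center-of-mass evolution and the magnetic rotation commute with $U$ and have pure point spectrum, so restoring them proves (i).

Second we treat Diophantine $\beta$. We show by induction on $N$ that, for some $\sigma>0$,
$$
\|S^m\|_\sigma\le C(1+|m|)^2\qquad(m\in\mathbb Z).\tag{16}
$$
The case $N=1$ is trivial. By Eq. (11), the induction hypothesis supplies $0<\sigma'\le1/3$ such that $\|S_D^m\|_{\sigma'}\le C(1+|m|)^{2N}$ whenever $D$ has at least two clusters. Consequently
$$
\|X\|_{\sigma'}+\|FY\|_{\sigma'}\le R^C .\tag{17}
$$

Fix $\zeta$. Call a level $n$ *resonant* if $\|\bar SFP_n\|>1/R$ for some $(D,j)$ with at least two clusters. We show that such levels are rare.

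The range of $1(\mathcal N^{\rm int}\le\ell_j)$ in the internal space has an orthonormal basis of at most $(\ell_j+1)^{Nd}$ number eigenstates $e_i$, with eigenvalues $n_i$. A vector in the range of $FP_n$ has the form $\sum_ie_i\otimes\phi_i$, with $\mathcal N^{\rm cm}\phi_i=(n-n_i)\phi_i$. Equation (11), the spectral theorem and the Cauchy–Schwarz inequality give
$$
\|\bar SFP_n\|^2\le\sum_i\int\Big|\frac1q\sum_{r=0}^{q-1}e^{ir(\theta-\lambda n)}\Big|^2d\varrho_i(\theta).\tag{18}
$$
Here $\varrho_i$ is a translate of the spectral measure of $e_i$ for $S_D^{\rm int}$. It is a probability measure independent of $n$.

Expanding the square shows that its average over any $Q$ consecutive values of $n$ is at most
$$
\frac1q+\max_{0<k<q}\frac1{Q|\sin(k\lambda/2)|}.
$$
Take $Q=R^{\kappa_1}$, with the integer $\kappa_1$ so large that $Q\ge\gamma^{-1}q_{N-1}^{\kappa+1}$. This average is then at most $2/q$. The average of Eq. (18) is therefore at most $C\ell_j^{-2}\le CR^{-4}$, and the fraction of resonant levels is at most $CR^{-2}$. It follows that, for large $R$ and uniformly in $\zeta$, *every block of $Q$ consecutive levels contains $2R+1$ consecutive nonresonant levels.*

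Such a run acts as a barrier. Fix $n_0\ge0$, and take a nonresonant run $[n_*-R,n_*+R]$ inside $[n_0+Q,n_0+2Q)$. The one-cluster projections vanish there, since $Q>\ell_{N-1}$. Let $\phi$ be a unit vector supported on levels $n\le n_0$. Put
$$
z=(1+\varepsilon)\zeta,\qquad 0<\varepsilon\le Q^{-2},\qquad \psi=(S-z)^{-1}\phi ,
$$
so that $\|\psi\|\le1/\varepsilon$. Equation (15) gives
$$
F\psi=X'\psi+FY\phi,\qquad X'=X+(z-\zeta)FY .
$$
Since $\|Y\|\le q$, we have $\|P_nX'\|\le C/R$ throughout the run.

Set $h=R^{1/2}$. Apply Eq. (13) to $P_n\psi$, and use Eq. (17) for jumps longer than $h$. For $n$ in the run this gives
$$
\|P_n\psi\|\le\frac{C\sqrt{2h+1}}{R}\max_{|n'-n|\le h}\|P_{n'}\psi\|+\frac{R^Ce^{-h^{\sigma'}}}{\varepsilon}.\tag{19}
$$
The first coefficient is less than $1/e$ for large $R$. Starting from $|n-n_*|\le h$, we can iterate Eq. (19) $\lfloor h\rfloor-1$ times within the run. Hence $\|P_n\psi\|\le R^C\varepsilon^{-1}e^{-h^{\sigma'}}$ for these $n$.

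Let $\Theta=1(\mathcal N>n_*)$. Since $\Theta\phi=0$, we have $(S-z)\Theta\psi=[S,\Theta]\psi$. The part of $\psi$ within $h$ of $n_*$ has just been bounded. The rest contributes to the commutator only through jumps longer than $h$, which Eq. (10) controls. Inverting $S-z$ gives
$$
\|1(\mathcal N\ge n_0+3Q)(S-z)^{-1}1(\mathcal N\le n_0)\|\le R^C\varepsilon^{-2}e^{-R^{\sigma'/2}}.\tag{20}
$$
The same proof, with $1-\Theta$ in place of $\Theta$, gives this bound with the two projections exchanged.

For $m\ge0$, express $S^m$ by Cauchy's formula on the circle $|z|=1+\varepsilon$, with $\varepsilon=(m+Q^2)^{-1}$. There $|z|^{m+1}\le e$, so
$$
\|(S^m)_k\|\le R^C(1+m)^2e^{-R^{\sigma'/2}}\qquad(|k|\ge3R^{\kappa_1}).
$$
For each large $|k|$, choose $R=\lfloor(|k|/3)^{1/\kappa_1}\rfloor$. This proves Eq. (16) for $\sigma<\sigma'/(2\kappa_1)$, with negative $m$ obtained by taking adjoints. The induction is complete. Since also $\|(S^m)_k\|\le1$,
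$$
\|S^{-m}\mathcal NS^m-\mathcal N\|\le\sum_k|k|\min\{1,\,C(1+|m|)^2e^{-|k|^\sigma}\}\le C\log^{2/\sigma}(2+|m|),
$$
which proves (ii).

Third we remove the logarithm for typical parameters. The function $\lambda(s)$ is analytic and nonconstant, so its critical points are isolated. After discarding them, we may work on countably many compact intervals and use $\lambda$ as the parameter on each.

For a finite interval $I$ of levels, put $P_I=1(\mathcal N\in I)$ and define a unitary truncation by
$$
i\partial_uM_I=P_IB(u)P_I\,M_I,\qquad M_I(0)=1,\qquad S_I=e^{-i\lambda\mathcal N}M_I(1).
$$
It preserves the range of $P_I$. Duhamel's formula gives $\|\partial_\lambda M_I\|\le C_0\equiv\sup\|\partial_\lambda B\|$, independently of $I$. Thus $i(\partial_\lambda S_I)S_I^{-1}$ differs from $\mathcal N$ by at most $C_0$ in norm. By first-order perturbation theory [17], the eigenvalues on the range of $P_I$ can be written as $e^{-i\theta_k(\lambda)}$, with Lipschitz phases satisfying
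$$
\min I-C_0\le\frac{d\theta_k}{d\lambda}\le\max I+C_0\tag{21}
$$
almost everywhere.

For $L$ a power of two, take $I=[0,2L]$, $I'=[3L,9L]$ and $\varepsilon_L=e^{-(\log L)^2}$. For large $L$, Eq. (21) shows that the difference between a phase for $I'$ and a phase for $I$ has derivative between $1$ and $10L$. There are at most $L^C$ such pairs of phases. The parameters at which the two spectra come within $\varepsilon_L$ are therefore covered by $L^C$ intervals of length $C\varepsilon_L$.

Since $\sum_LL^C\varepsilon_L^x<\infty$ for every $x>0$, the parameters for which this happens for infinitely many $L$ have Hausdorff dimension zero. So do those with non-Diophantine $\beta$, which is then rational or a Liouville number. Fix a parameter outside both sets.

We compare $S$ with $S_I$ on $I_0=[0,L]$. Let $I_1$ consist of the levels within $L/2$ of $I_0$. Duhamel's formula and Eq. (10) give
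$$
\|(S-S_I)P_{I_1}\|\le\int_0^1\|(B-P_IBP_I)M(u)P_{I_1}\|\,du\le Ce^{-(L/2)^\sigma}.
$$
Equation (16) bounds $\|(1-P_{I_1})S^rP_{I_0}\|$ by $C(1+|r|)^2e^{-(L/2)^\sigma}$. Telescoping the difference of powers therefore yields
$$
\|(S^m-S_I^m)P_{I_0}\|\le C(1+|m|)^3e^{-(L/2)^\sigma}\qquad(m\in\mathbb Z).\tag{22}
$$
The same argument compares $S$ with $S_{I'}$ on $I_0'=[4L,8L]$.

For all large $L$, choose a real function $w$ on the circle that equals $1$ on the truncated spectrum for $I$ and $0$ on that for $I'$, with $\|w\|_{C^5}\le C\varepsilon_L^{-5}$. Its Fourier coefficients are at most $C\varepsilon_L^{-5}(1+|m|)^{-5}$. Summing Eq. (22) against them gives
$$
\|(1-w(S))P_{I_0}\|+\|P_{I_0'}w(S)\|\le C\varepsilon_L^{-5}e^{-(L/2)^\sigma}\le CL^{-2}.
$$
Because $w(S)$ commutes with $S$, this implies a bound *for all times*:
$$
\sup_m\|P_{[4L,8L]}\,S^m\,P_{[0,L]}\|\le CL^{-2}.\tag{23}
$$
Split $\psi$ at the level $L$ and sum over the large powers of two. We obtain
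$$
\langle S^m\psi,\mathcal NS^m\psi\rangle\le C\|\psi\|^2+C\sum_LL\Big(\|1(\mathcal N>L)\psi\|^2+L^{-4}\|\psi\|^2\Big)\le C\langle\psi,(1+\mathcal N)\psi\rangle ,
$$
which is Eq. (4).

The form domain is dense and compactly embedded in the Hilbert space, so every orbit is precompact. By the Enss–Veselić criterion [4], a state has a precompact orbit exactly when it lies in the pure point subspace of the Floquet operator. The spectrum is therefore pure point. Each eigenprojection is a strong limit of phase-weighted averages of powers of the Floquet operator, so by Eq. (4) it preserves the form domain. Finite-energy states are thus dense in every eigenspace, which completes the proof of (iii).

We now return to the sinusoidal drive of Ref. [1],
$$
f(t)=\bar\omega^2+\omega_1^2\cos2\Omega t .
$$
For fixed $\bar\omega$ and $\omega_1$, the trace $\Delta$ is an entire function of $\Omega^{-2}$ that equals $2$ at $\Omega^{-2}=0$. It cannot be constant on a stable interval, so (iii) applies with $s=\Omega$. Hence *in every stability zone, for all frequencies outside a set of Hausdorff dimension zero, the Coulomb droplet keeps a bounded size and energy for all time.* The initial state may be any eigenstate of the static dot. The result includes the free-standing case $\bar\omega=\omega_c=0$, whose first Mathieu stability zone is $0<\omega_1^2/2\Omega^2<0.908\ldots$

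When $|\Delta|>2$, the center of mass still obeys the classical linear equation. A nonzero real linear combination of its position and momentum is then multiplied in each period by a factor of modulus greater than one. This operator has no kernel, so $\mathcal E(t)$ grows exponentially for every state. Apart from the exceptional set and the discrete frequencies at which $|\Delta|=2$, *the one-electron stability diagram is therefore exact for any number of Coulomb electrons.*

In summary, the stability of a periodically driven droplet does not require the solvable inverse-square interaction. It holds for Coulomb and screened interactions of arbitrary strength, for every $N$, and at zero mean confinement. The proof uses the isotropy of the dot, and its constants are not uniform in $N$ or in the frequency. The exceptional set may depend on $N$ and $v$. We have not determined whether Eq. (4) actually fails anywhere on it, although (i) and (ii) still constrain the motion at its rational and Diophantine points.

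&nbsp;
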